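\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\homfly}{HOMFLY-PT}
\newcommand{\link}{\mathcal{L}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lt}{\operatorname{light}}

\begin{document}

\title{The HOMFLY-PT polynomial has factorial complexity in the treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton showed that the \homfly\ polynomial of an $n$-crossing link diagram can be computed in time $O((2k)!^4\cdot\poly(n))$ from a tree decomposition of width $k$. We lower this to $2^{O(k)}k!\cdot\poly(n)$, where $k$ is the treewidth and no decomposition is supplied. We also prove matching conditional lower bounds, which hold even for knots: time $k^{o(k)}\poly(n)$ would imply $\mathrm{FPT}=\mathrm{W}[1]$, and time $k!^{1-\varepsilon}\poly(n)$ would give an exponential speed-up over exhaustive search for CNF satisfiability with unrestricted clauses.
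\end{abstract}

\maketitle

\section{Introduction}

The \homfly\ polynomial \cite{homfly,pt} is a two-variable invariant of oriented links that contains both the Alexander and the Jones polynomial. Computing it is \#P-hard \cite{jvw}, so algorithms for it are often analysed in terms of a structural parameter. The usual choice is the treewidth $k$ of the graph of the diagram, which is $O(\sqrt n)$ when there are $n$ crossings.

Makowsky \cite{makowsky} proved fixed-parameter tractability for the Jones polynomial. Maria \cite{maria} obtained time $2^{O(k)}\poly(n)$ for each fixed Reshetikhin--Turaev invariant; see also Li \cite{li}. This covers the one-variable $\mathfrak{sl}_N$ specialisations of \homfly, but with a base that grows with $N$. For the two-variable polynomial, Burton \cite{burton} obtained time $O((2k)!^4\poly(n))$ when a decomposition of width $k$ is given, $O((8k)!^4\poly(n))$ when it is not, and hence $e^{O(\sqrt n\log n)}$ for all diagrams. For closed braids on $m$ strands, Hecke algebra methods take time $m!\,\poly(n)$ \cite{mortonshort,mq}. We know of no improvement to Burton's algorithm for general diagrams, and of no superexponential lower bound in $k$.

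Our first contribution is an algorithm with running time $2^{O(k)}k!\cdot\poly(n)$ whose only input is the diagram (Theorem~\ref{t-alg}). For comparison, Burton's two bounds have parameter dependence $k!^{8+o(1)}$ and $k!^{32+o(1)}$.

Our second contribution is to show that the exponent $1$ of $k!$ is optimal (Corollary~\ref{c-lower}). If it could be lowered, then the satisfying assignments of any CNF formula with $p$ variables could be counted in time $(2-\varepsilon)^p$ times a polynomial. The same would hold with $p$ the pathwidth of the formula, contradicting a hypothesis of Lampis \cite{lampis}. Assuming only $\mathrm{FPT}\neq\mathrm{W}[1]$, we rule out time $k^{o(k)}\poly(n)$. Under that assumption, \homfly\ is strictly harder in this parameterisation than each of its $\mathfrak{sl}_N$ specialisations.

Bounds of this kind used to be derived from the Exponential Time Hypothesis (ETH) or from its strong form for clauses of fixed length. Refutations of these were announced in October 2026 (see \cite{dead,after}), and we use neither. The hypothesis for unrestricted clauses and $\mathrm{FPT}\neq\mathrm{W}[1]$ are both listed in \cite{after} as not known to be ruled out.

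For running times in terms of $n$ alone our evidence is weaker. We show that time $e^{o(\sqrt n\log n)}$ would let us count, in time $K^{o(K)}$, the solutions of binary constraint systems with $K$ variables and domains of size $K^{1/5}$ (Theorem~\ref{t-cross}). We know of no such algorithm, but its non-existence is a less established assumption than the two above.

All algorithms are deterministic, and $\poly$ denotes a polynomial of absolute degree. As in \cite{burton}, components without crossings are set aside, since each one only contributes a known factor.

\section{Background}

Links are oriented. The \emph{graph} $\Gamma$ of a diagram $\link$ has the set $V$ of crossings as its vertices and the arcs between crossings as its edges. We write $w(\link)$ for the writhe. Diagrams $\link_+,\link_-,\link_0$ agree except at one place, where they have a positive crossing, a negative crossing and the oriented splice.

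The \homfly\ polynomial $P$ is the link invariant with $P(\text{unknot})=1$ and $\alpha P(\link_+)-\alpha^{-1}P(\link_-)=zP(\link_0)$. Put $\delta=(\alpha-\alpha^{-1})/z$. We mostly use $H(\link)=\alpha^{w(\link)}\delta P(\link)$, which is characterised by the following properties. It is unchanged by the second and third Reidemeister moves, a curl of sign $\pm$ multiplies it by $\alpha^{\pm1}$, a circle has value $\delta$, and
\begin{equation}\label{e-skein}
H(\link_+)-H(\link_-)=zH(\link_0).
\end{equation}
Kauffman's skein-template expansion \cite{kauffman} writes $H(\link)$ as a sum of terms $\pm z^t\alpha^{a}\delta^{c}$ with $t,c\geq0$ and all exponents $O(n)$. Exactly one term has $t=0$; its sign is positive, and its $c$ is the number of components of $\link$. Consequently, for an integer $N\geq1$, the substitution $\alpha=q^N$, $z=q-q^{-1}$ turns $H(\link)$ into a Laurent polynomial in $q$, and
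\begin{equation}\label{e-limit}
H(\link)\big|_{q=1}=N^{\text{number of components of }\link}.
\end{equation}

A \emph{tree decomposition} of a graph assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies within some bag and the bags containing any one vertex form a non-empty subtree. Its width is one less than the largest bag size, and the \emph{treewidth} is the least possible width. A \emph{path decomposition} is one whose tree is a path. A path decomposition of a CNF formula means one of its primal graph, in which two variables are adjacent when they share a clause.

For $S\subseteq V$, let $\partial S$ be the set of arcs with exactly one end in $S$, and put $f(S)=|\partial S|$. Counting arcs gives
\begin{equation}\label{e-sub}
\max\{f(X\cap Y)+f(X\cup Y),\ f(X\setminus Y)+f(Y\setminus X)\}\leq f(X)+f(Y).
\end{equation}

\begin{definition}[Carving]
A \emph{partial carving} of $S\subseteq V$ is obtained by starting with $S$ and repeatedly splitting a set into two non-empty parts. The sets left unsplit are its \emph{pieces}. It is a \emph{carving} if every piece is a single crossing. The \emph{cost} of a split $X=A\sqcup B$ is
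\[ |\partial A\cup\partial B|=\tfrac12\bigl(f(A)+f(B)+f(X)\bigr), \]
and the \emph{width} is the greatest cost of a split.
\end{definition}

This width counts the arcs on all three sides of a split. It therefore corresponds to vertex congestion \cite{bienstock,hw}, which governs the cost of contracting a tensor network \cite{markovshi}, and not to carving-width. To \emph{restrict} a partial carving to a set $Y$, we intersect all its sets with $Y$ and suppress splits with an empty part. If $f(X\cap Y)\leq f(X)$ for each of its sets $X$, then the width does not increase.

Suppose $\Gamma$ is connected and drawn on the sphere, and identify each arc with the edge of the dual graph $\Gamma^*$ that crosses it. The sets $\partial S$ are exactly the even subgraphs of $\Gamma^*$, and each arises from two complementary sets $S$. Writing $\oplus$ for symmetric difference, we have $\partial(X\oplus Y)=\partial X\oplus\partial Y$.

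We call $S$ a \emph{bond set} if both $S$ and $V\setminus S$ are non-empty and induce connected subgraphs. Then $\partial S$ is a cycle of $\Gamma^*$, bounding a disc that contains just the crossings in $S$. If a bond set is split into bond sets $A$ and $B$, then $\partial A\cup\partial B$ is a \emph{theta graph}: three internally disjoint paths between two \emph{junctions}. A \emph{bond carving} is a carving made of bond sets.

\section{A state sum over regions}

Burton's algorithm is built on the skein-template expansion. Ours is built on a state sum that labels regions instead. This state sum is not new: it is the type~A face model of Jimbo, Miwa and Okado \cite{jmo}, normalised as in the shadow formulae of Kirillov--Reshetikhin and Turaev \cite{kr,turaev}. We verify the version that we need.

Fix integers $N\geq1$ and $q\geq2$, and put $\alpha=q^N$, $z=q-q^{-1}$ and $[t]=(q^t-q^{-t})/z$. A \emph{label} is a strictly decreasing vector $x\in\Z^N$. We write $e_i$ for the unit vectors, and set
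\[ \rho=(-1,\ldots,-N),\qquad d(x)=\prod_{i<j}\frac{[x_i-x_j]}{[j-i]}. \]
Then $d$ is positive on labels, and $d(\rho)=1$.

Let $T$ be a tangle diagram in a disc. Its endpoints, or \emph{legs}, divide the boundary circle into \emph{gaps}. Its \emph{regions} are the components of the open disc minus the diagram.

\begin{definition}
A \emph{state} gives each region a label, so that the label on the right of any arc exceeds the label on its left by a unit vector.

View a crossing of sign $\pm$ with both strands pointing upwards. Let the labels on its left, at its bottom and on its right be $x$, $y=x+e_i$ and $y+e_j$, and put $h=y_j-x_i$, which is non-zero. The \emph{weight} of the crossing is
\[ \frac{q^{\pm h}}{[h]\,d(y)}\ \text{ if the top label is }y,\qquad
   \frac{[h+1]}{[h]\,d(y)}\ \text{ otherwise}. \]
The weight of a state is the product of the crossing weights and of $d(x_F)^{\chi(F)}$ over all regions $F$, where $x_F$ is the label of $F$ and $\chi$ is the Euler characteristic. The function $Z_T$ sends a labelling of the gaps to the total weight of the states that extend it.
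\end{definition}

Suppose we cut the disc along a simple arc, or along a simple closed curve that meets $T$, in either case transversely and away from the crossings. The diagram divides the cut into open intervals $I$, and cutting along each one raises the total Euler characteristic by one. If $T_1$ and $T_2$ are the two parts, then
\begin{equation}\label{e-glue}
Z_T=\sum Z_{T_1}Z_{T_2}\prod_I d(x_I)^{-1},
\end{equation}
where the sum runs over all labellings of the intervals that agree with the given labels of the gaps.

\begin{example}
Draw the positive Hopf link as a closed 2-braid with outer label $\rho$, oriented so that labels increase inwards, and let $N\geq2$. Both middle regions must have label $\rho+e_1$. The centre has label $\rho+2e_1$ or $\rho+e_1+e_2$, giving $h=1$ or $h=-1$. Hence
\[ Z=q^2\frac{[N][N+1]}{[2]}+q^{-2}\frac{[N][N-1]}{[2]}=\delta^2+z\alpha\delta, \]
in agreement with \eqref{e-skein}.
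\end{example}

\begin{lemma}\label{l-model}
The function $\alpha^{-w(T)}Z_T$ is invariant under isotopies of the tangle that fix its boundary. If $T$ is a link diagram and the boundary circle has label $\rho$, then $Z_T=H(T)$.
\end{lemma}

\begin{proof}
By \eqref{e-glue}, we may check each defining property of $H$ in a small disc. A circle has value $d(\rho+e_1)=d(\rho-e_N)=[N]=\delta$. Since $q^h-q^{-h}=z[h]$, the weights satisfy \eqref{e-skein}.

\emph{Braid moves.} In a braid diagram, every region that misses the left, right and top sides is the bottom region of exactly one crossing. Its factor $d$ therefore cancels against that crossing's weight. Increasing chains of labels with fixed ends correspond to standard tableaux $L$ of a fixed skew shape, and $h$ is the content of a box minus the content of the previous box. So, up to factors that depend only on the gaps, $Z$ is a matrix entry of the corresponding product of the operators
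\[ T_iv_L=\frac{q^h}{[h]}v_L+\frac{[h+1]}{[h]}v_{s_iL} \]
and $T_i-z$. Here $s_i$ exchanges the entries $i$ and $i+1$, and $v_{s_iL}=0$ if $s_iL$ is not standard. This is the seminormal representation of the Hecke algebra \cite{wenzl}, \cite[Theorem~4.1]{ram}: the $T_i$ satisfy the braid relations and $T_i^2=zT_i+1$. This gives the braid-like second and third moves. The other third moves follow from these and the second moves \cite{polyak}. It remains to treat curls and antiparallel second moves.

\emph{Preparation.} Reflect a state in a line of the plane, keep the sign of every crossing, and replace each label $x$ by $(-x_N,\ldots,-x_1)$. This preserves $d$ and every $h$, and so preserves the weight. We may therefore assume that the new monogon or bigon lies to the right of its bounding arcs.

For distinct integers $u_1,\ldots,u_p$ and any integers $t_l$, we have
\begin{align}
\sum_j\frac{\prod_{l=1}^{p-2}[u_j-t_l]}{\prod_{l\neq j}[u_j-u_l]}&=0\qquad(p\geq2),\label{e-lag0}\\
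\sum_jq^{\pm u_j}\frac{\prod_{l=1}^{p-1}[u_j-t_l]}{\prod_{l\neq j}[u_j-u_l]}&=q^{\pm(\sum u_l-\sum t_l)}.\label{e-lag1}
\end{align}
To see this, substitute $[u-t]=q^{-u-t}(q^{2u}-q^{2t})/z$. Both identities then follow from the fact that $\sum_jg(U_j)/\prod_{l\neq j}(U_j-U_l)$ is the coefficient of $U^{p-1}$ in a polynomial $g$ of degree less than $p$. Also, for a label $y$,
\begin{equation}\label{e-ratio}
\frac{d(y+e_j)}{d(y)}=\frac{\prod_l[y_j-y_l+1]}{\prod_{l\neq j}[y_j-y_l]}.
\end{equation}
This vanishes when $y+e_j$ is not a label, so the sums below may run over all $j$. If $y-e_i$ is a label, then $y_j-y_i+1\neq0$ for all $j$.

\emph{Curls.} A curl on a strand between labels $y-e_i$ and $y$ multiplies $Z$ by
\[ \sum_j\frac{d(y+e_j)}{d(y)}\cdot\frac{q^{\pm(y_j-y_i+1)}}{[y_j-y_i+1]}. \]
This equals $q^{\pm N}$, by \eqref{e-ratio} and \eqref{e-lag1} with $u=y$ and $t_l=y_l-1$ for $l\neq i$.

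\emph{Antiparallel second moves.} Let the (left, bottom, top, right) labels at the two crossings be $(x,y,y',u)$ and $(x',y',y,u)$. The crossings have opposite signs; call their weights $\omega$ and $\omega'$. We must show that $\sum_ud(u)\omega\omega'$ is $1/d(x)$ if $x=x'$, and $0$ otherwise.

If $y\neq y'$, then $x=x'$, $y=x+e_i$, $y'=x+e_j$ and $u=x+e_i+e_j$ for some $i\neq j$. With $h=x_j-x_i$, the definition of $d$ gives
\[ \frac{d(u)d(x)}{d(y)d(y')}=\frac{[h]^2}{[h+1][h-1]}, \]
which is the required identity.

If $y=y'$, write $x=y-e_i$ and $x'=y-e_{i'}$. The sum is
\[ \frac{q^{\pm(y_{i'}-y_i)}}{d(y)}\sum_j\frac{d(y+e_j)}{d(y)}\cdot\frac1{[y_j-y_i+1][y_j-y_{i'}+1]}. \]
For $i\neq i'$ it vanishes, by \eqref{e-ratio} and \eqref{e-lag0}. For $i=i'$, apply \eqref{e-lag0} to the $N+1$ points $y_1,\ldots,y_N,y_i-1$, with $t_l=y_l-1$ for $l\neq i$. The term of the last point is $-d(y)/d(x)$, and the other terms form the sum over $j$ above. So the whole expression is $1/d(x)$.
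\end{proof}

The advantage of this model is that labels near $\rho$ have few neighbours, however large $N$ is.

\begin{lemma}\label{l-few}
If $x$ is a label with $\|x-\rho\|_1\leq W$, where $W\geq1$, then at most $4\sqrt W$ of the vectors $x+e_i$ are labels. The same holds for the vectors $x-e_i$.
\end{lemma}

\begin{proof}
The vector $x-\rho$ is weakly decreasing. It takes at most $\sqrt{2W}$ distinct positive values and at most $\sqrt{2W}$ distinct negative values. We can only increase the first entry of a constant run, and only decrease the last. There are at most $2\sqrt{2W}+1\leq4\sqrt W$ runs.
\end{proof}

\section{A factorial-time algorithm}

The main algorithmic result is:

\begin{theorem}\label{t-alg}
The \homfly\ polynomial of a link diagram with $n$ crossings and treewidth $k$ can be computed in time $2^{O(k)}k!\cdot\poly(n)$. Neither $k$ nor a tree decomposition needs to be given.
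\end{theorem}

\subsection{Algorithm overview}

We assemble the diagram from tangles along a bond carving. For each tangle we store only those values of $Z$ in which one chosen gap has label $\rho$. By Lemma~\ref{l-few}, a split of cost $W$ then takes about $W^{W/2}$ operations. The chosen gap must be moved between splits, which we do by sliding a strand across the tangle, as in Maria's algorithm \cite{maria}.

A carving of width $2k+4$ always exists, and this explains the bound $k!$. The remaining difficulty is to find such a carving, since a constant-factor approximation would raise $k!$ to a power. We use planarity to find one with a small additive error instead.

We first simplify the diagram. Untwist any loops of $\Gamma$. A split union of two diagrams has polynomial $\delta P(\link_1)P(\link_2)$. At a cut vertex the link is a connected sum of the two diagrams obtained by splicing there, and has polynomial $P(\link_1)P(\link_2)$. These operations replace $\Gamma$ by minors, so they do not increase the treewidth. For the rest of this section we may thus assume that \emph{$\Gamma$ is connected, has no loops or cut vertices, and has $n\geq2$}. Fix a crossing $v_0$ and put $V_0=V\setminus\{v_0\}$. This is a bond set with $f(V_0)=4$.

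\subsection{Properties of carvings}

The next two lemmas are variants of results of Harvey and Wood \cite{hw} and of Seymour and Thomas \cite{st} respectively.

\begin{lemma}\label{l-exists}
The set $V_0$ has a carving of width at most $2k+4$.
\end{lemma}

\begin{proof}
Take a tree decomposition of width $k$. By duplicating bags, we may assume that the tree has maximum degree three, and that each arc $a$ has its own leaf $\ell_a$ whose bag contains both ends of $a$.

For each crossing $v$ in turn, some edge of the tree separates the four leaves of the arcs at $v$ into two pairs. Subdivide this edge with a node $t_v$, whose bag is the intersection of the two neighbouring bags, and attach to $t_v$ a leaf $\ell_v$ with bag $\{v\}$. Rooting the tree at $\ell_{v_0}$ arranges the other leaves $\ell_v$ into a carving of $V_0$.

Suppose an arc $a$ counts towards the cost of the split at a node $t$. Then $t$ lies between the leaves of the two ends of $a$. So $t$ lies on the path from $\ell_v$ to $\ell_a$ for some end $v$ of $a$, and $v$ belongs to the bag at $t$. Charge $a$ to $v$. Each $v$ is charged at most twice, except that it may be charged four times if $t=t_v$. The cost is therefore at most $2(k+1)+2$.
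\end{proof}

\begin{lemma}\label{l-bond}
A carving of a bond set $S$ with width at most $W$ can be converted in polynomial time into a bond carving of $S$ with width at most $W$.
\end{lemma}

\begin{proof}
Suppose $|S|\geq2$. It suffices to split $S$, at cost at most $W$, into two bond sets that both have carvings of width at most $W$; we then recurse.

Let $Y$ be the set of crossings in $S$ that have a neighbour outside $S$. As there is no cut vertex, $|Y|\geq2$. Let $X$ be the smallest set in the carving that contains $Y$, and let $X=X_1\sqcup X_2$ be its split. Both $X_1$ and $X_2$ meet $Y$. Call the connected components of $X_1$, of $X_2$ and of $S\setminus X$ \emph{blocks}. Every arc that leaves a block lies in $\partial X_1\cup\partial X_2$. Hence every split of a union of blocks into two unions of blocks costs at most $W$.

Each block has a carving of width at most $W$. For a component of $X_i$, restrict the carving of $X_i$ to it; this only removes arcs from each boundary. For the other blocks, consider each split $Z=Z'\sqcup Z''$ with $X\subseteq Z'$, and read it as the split $V\setminus Z'=Z''\sqcup(V\setminus Z)$, which has the same cost. This yields a partial carving of $V\setminus X$ whose pieces are $V\setminus S$ and single crossings. No arc joins $S\setminus X$ to $V\setminus S$, so our block is a component of $V\setminus X$, and we restrict as before.

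Since $S$ is connected and at least two blocks meet $Y$, we can group the blocks into two connected sets $A$ and $B$ that both meet $Y$. These are bond sets. We carve each one by splitting it into blocks and then carving the blocks.
\end{proof}

\subsection{Finding a carving}

The following proof combines two known ideas: recursion on sets with a small boundary \cite{rs}, and the description of a curve by a few portals \cite{arora}. We treat the small side of any short cycle as a subproblem for later. Every long cycle can then be replaced by a few shortest paths.

\begin{lemma}\label{l-find}
There is a constant $c_0$ with the following property. Given integers $W\geq4$ and $1\leq r\leq W$, in time $2^{O(r)}n^{c_0W/r}$ we can either find a carving of $V_0$ with width at most $W+13r$, or correctly report that no carving of $V_0$ has width at most $W$.
\end{lemma}

\begin{proof}
Let $U\subseteq V_0$ have $|U|\geq2$ and $f(U)\leq8r$. Call a partial carving \emph{admissible} if its width is at most $W+13r$ and each piece $X$ is a proper subset of $U$ with $f(X)\leq8r$. We show how to find an admissible partial carving of $U$, provided that $V_0$ has a carving of width at most $W$. Starting with $U=V_0$ and repeating on the pieces, we finish in fewer than $n$ rounds.

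For $B\subseteq V$, let $\mu(B)$ be the fraction of the arcs of $\partial U$ whose end in $U$ lies in $B$. Then $\mu$ is a probability measure on $V$, supported on at most $8r$ crossings, and
\[ f(B\cap U)\leq f(B)+8r\mu(B). \]

\emph{Balanced cuts.} With at most $2^{8r}$ minimum cut computations, test whether some $B$ has $f(B)\leq2r$ and $\frac14\leq\mu(B)\leq\frac34$. If so, the split of $U$ into $U\cap B$ and $U\setminus B$ costs at most $10r$ and is admissible.

Assume from now on that there is no such $B$. Call $B$ \emph{light} if $f(B)\leq2r$ and $\mu(B)<\frac14$. Each even subgraph $C$ of $\Gamma^*$ with at most $2r$ edges is then the boundary of a unique light set, which we denote by $\lt(C)$. Moreover,
\begin{equation}\label{e-light}
\text{if $B_1,B_2,B_3$ are light and $f(B_1\oplus B_2\oplus B_3)\leq2r$, then $B_1\oplus B_2\oplus B_3$ is light,}
\end{equation}
because its measure is less than $\frac34$.

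\emph{The search.} Fix one shortest path in $\Gamma^*$ between each pair of vertices. Call these paths, and all single edges, \emph{standard}. Put $s=\lceil W/r\rceil+4$. Let $\mathcal F$ be the family of sets $S\subseteq V$ for which $\partial S$ is a symmetric difference of at most $2s$ standard paths. We can list $\mathcal F$ in time $n^{O(W/r)}$.

A \emph{cover} of $S$ is a set $S'$ with $S\cap U\subseteq S'\subseteq U$ and $f(S')\leq f(S)+8r$, together with an admissible partial carving of $S'$. We allow $S'$ to be empty. If $S$ is light or is a single crossing, then it is covered by $S\cap U$, left unsplit. We make these covers for all such $S\in\mathcal F$, and then apply the following rule within $\mathcal F$ until it covers nothing new:
\begin{itemize}
\item[($*$)] If $A$ and $B$ are covered, $S\subseteq A\cup B$, and $f(A)+f(B)+f(S)\leq2W+2r$, then cover $S$.
\end{itemize}

To carry out ($*$), let $A'$ and $B'$ be the covers of $A$ and $B$. Using a minimum cut, choose $A_1$ to minimise $f$ subject to $A'\setminus B'\subseteq A_1\subseteq A'$. For $X\subseteq A'$ and $Y\subseteq B'$, the sets $A_1\cup X$ and $A_1\setminus Y$ also satisfy these constraints. So \eqref{e-sub} gives
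\[ f(X\cap A_1)\leq f(X),\qquad f(Y\setminus A_1)\leq f(Y). \]
Restricting therefore gives admissible partial carvings of $A_1$ and $B_1=B'\setminus A_1$. These two sets partition $A'\cup B'$.

Next choose $S'$ to minimise $f$ subject to $S\cap U\subseteq S'\subseteq A'\cup B'$. Then $f(S')\leq f(S\cap U)\leq f(S)+8r$. As before, $f(X\cap S')\leq f(X)$ for all $X\subseteq A'\cup B'$, so we may restrict both partial carvings to $S'$. Joining them adds at most one split, whose cost is at most $\frac12(2W+2r+24r)=W+13r$. This covers $S$.

The search takes time $n^{O(W/r)}$. A cover of $V_0$ is an admissible partial carving of $U$, so it remains to show that $V_0$ gets covered.

\emph{Correctness.} By Lemma~\ref{l-bond}, $V_0$ has a bond carving of width at most $W$. Let $S$ be one of its sets, so that $\partial S$ is a cycle of length at most $W$. A \emph{portal set} $\Pi$ consists of between $2$ and $2s$ vertices of this cycle that divide it into paths $\pi$ of length at most $r$. Let $\bar\pi$ be $\pi$ itself if it is a single edge, and otherwise the fixed shortest path with the same ends. Define
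\[ S_\Pi=S\oplus\bigoplus_\pi\lt(\pi\oplus\bar\pi). \]
Then $\partial S_\Pi=\bigoplus_\pi\bar\pi$. Hence $S_\Pi\in\mathcal F$ and $f(S_\Pi)\leq f(S)\leq W$.

Adding a portal divides one path $\pi$ into $\pi_1$ and $\pi_2$. This changes $S_\Pi$ by a symmetric difference $D$ of three light sets, where $\partial D=\bar\pi\oplus\bar\pi_1\oplus\bar\pi_2$ has at most $2r$ edges. So $D\in\mathcal F$, and $D$ is light by \eqref{e-light}. By ($*$), the old set $S_\Pi$ is covered at the end of the search if and only if the new one is. Any two portal sets of size at most $s$ can be compared through their union. Thus $S_\Pi$ is covered either for all $\Pi$ of size at most $s$ or for none; in the first case call $S$ \emph{good}.

If $S$ is a single crossing, or if $S=V_0$, then taking all four vertices of $\partial S$ as portals gives $S_\Pi=S$. In particular, single crossings are good. Now let $S=A\sqcup B$ be a split with $A$ and $B$ good. Choose portals on its theta graph, including both junctions, that divide it into at most $W/r+3\leq s$ paths of length at most $r$. Use these portals for all three cycles. The light sets along the path between $A$ and $B$ cancel, so $S_\Pi=A_\Pi\oplus B_\Pi\subseteq A_\Pi\cup B_\Pi$. Also
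\[ f(A_\Pi)+f(B_\Pi)+f(S_\Pi)\leq f(A)+f(B)+f(S)\leq2W. \]
So $S$ is good, by ($*$). By induction $V_0$ is good, and therefore covered.
\end{proof}

\subsection{Running the algorithm}

The \emph{table} of a tangle $T$ \emph{based} at a gap lists the values of $Z_T$ on those labellings in which this gap has label $\rho$ and each step across a leg obeys the rule for states. If $T$ has at most $W$ legs, then its table has at most $(4\sqrt W)^W$ entries, by Lemma~\ref{l-few}.

\begin{lemma}\label{l-rebase}
Let $T$ have at most $W$ legs. Its table based at any gap can be computed from its table based at any other gap, using $(4\sqrt W)^W\poly(W,N)$ arithmetic operations.
\end{lemma}

\begin{proof}
It is enough to move the base by one gap. Draw $T$ in a box with all legs on the top side, so that the base gap contains the other three sides. Form $T'$ by leading the leftmost leg down the left side, along the bottom and up the right side. Then $T'$ is just $T$ with the base moved by one gap.

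Form $T''$ by instead passing the leftmost leg over all the other legs, above the box. Lifting this overpass across the box is an isotopy from $T''$ to $T'$. By Lemma~\ref{l-model}, $Z_{T'}=\alpha^{w(T')-w(T'')}Z_{T''}$.

We obtain $T''$ from $T$ by attaching fewer than $W$ crossings to adjacent legs, one at a time, and none of them disturbs the base. By \eqref{e-glue}, each entry of the table after one attachment is a linear combination of at most $N$ entries of the table before it.
\end{proof}

\begin{algorithm}\label{a-main}
For $W=4,5,\ldots$ apply Lemma~\ref{l-find} with
\[ r=\min\bigl\{W,\ \lceil2c_0\log n/\log W\rceil\bigr\} \]
until it returns a carving of $V_0$. Convert this into a bond carving by Lemma~\ref{l-bond}. Each of its sets $S$ determines a tangle $T_S$ in the disc bounded by $\partial S$.

For a given pair $(q,N)$, compute a table for every $T_S$, working from small sets to large:
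\begin{itemize}
\item If $S$ is a single crossing, use the definition of $Z$.
\item If $S=A\sqcup B$, choose a junction of the theta graph, and use Lemma~\ref{l-rebase} to base the tables of $T_A$ and $T_B$ there. List all labellings of the theta graph that obey the rule for states and give this junction the label $\rho$. Each contributes one term of \eqref{e-glue} to one entry of the table of $T_S$.
\end{itemize}
Finally, remove a small disc from the sphere around the base of $T_{V_0}$, and glue in the crossing $v_0$ using \eqref{e-glue}. By Lemma~\ref{l-model}, the result is the value of $H(\link)$ at $\alpha=q^N$, $z=q-q^{-1}$.

The exponents in $H(\link)$ are $O(n)$. So we repeat this for $O(n)$ values of $q$ and $O(n)$ values of $N$, all of size $O(n)$. We interpolate in $\alpha$ for each fixed $q$, and then in $z$, to obtain $H(\link)$ and hence $P(\link)$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t-alg}]
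By Lemma~\ref{l-exists}, the first loop stops with $W\leq2k+4$. In each pass, $n^{c_0W/r}$ either equals $n^{c_0}$ or is at most $W^{W/2}$. So each pass takes time $2^{O(W)}W^{W/2}\poly(n)$.

The bond carving has width at most $W'=W+13r\leq14W$. We list the labellings of a theta graph by walking out from the base along its three paths, whose total length is at most $W'$. By Lemma~\ref{l-few}, there are at most $(4\sqrt{W'})^{W'}$ such triples of walks. Together with Lemma~\ref{l-rebase}, this bounds the number of arithmetic operations by
\[ (4\sqrt{W'})^{W'}\poly(n)=2^{O(W)}\,W^{W/2}\,W^{13r/2}\poly(n). \]
Our choice of $r$ gives $W^r\leq Wn^{2c_0}$, and $W^{W/2}\leq(2k+4)^{k+2}=2^{O(k)}k!$.

Every number in a table is a signed sum of at most $2^{\poly(n)}$ products, each with $\poly(n)$ factors of the form $q^{\pm1}$ or $[t]^{\pm1}$, where $1\leq t\leq\poly(n)$. These products have a common denominator with $\poly(n)$ bits. So each arithmetic operation takes polynomial time.
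\end{proof}

\section{Lower bounds}

Our lower bounds in terms of treewidth come from the following reduction.

\begin{theorem}\label{t-red}
Given a CNF formula with a path decomposition of width $p$, we can count its satisfying assignments in polynomial time using an oracle for the \homfly\ polynomial. Every query is a knot diagram, supplied with a path decomposition of width at most $(1+o(1))\,p/\log_2p$.
\end{theorem}

\subsection{Reduction overview}

By \eqref{e-limit}, the polynomial $H$ degenerates at $q=1$ to a count of components, in which a crossing merely exchanges two strands. We turn selected crossings into optional exchanges by interpolating on twists. This is the method of Jaeger, Vertigan and Welsh \cite{jvw}, which we use in Curticapean's block form \cite{curticapean}. It allows us to count the solutions of equations in symmetric groups.

A bundle of $m$ closed loops can then store a permutation, which is about $m\log_2m$ bits, while adding only $m$ to the pathwidth. Storing $\log k$ bits per vertex of a separator is the idea behind the lower bounds of \cite{lms,lampis}; see \cite{mn} for related bounds on the Tutte polynomial.

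\subsection{From formulae to words}

Fix a finite set of \emph{wires}. A \emph{word} is a sequence of \emph{letters}. Each letter is a transposition $\tau$ of two wires, and is either constant or has a Boolean variable as its exponent. A \emph{solution} is an assignment of the variables that makes the product the identity. We picture a token starting on each wire, with the letters applied from left to right. A word is \emph{free} if no variable occurs twice.

The \emph{network} of a free word is a directed graph with one vertex for each letter. For each wire, it has a directed cycle through the letters that involve that wire, in their order in the word. Wires that meet no letter are discarded.

Words on disjoint sets of wires impose independent conditions. With $\tau=(1\,2)$ and $\tau'=(2\,3)$ on fresh wires, the words
\[ \tau^x,\qquad\tau^x\tau^y,\qquad\tau^x\tau^y\tau,\qquad(\tau^x\tau'^y)^2\tau^u\tau'^u \]
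impose $x=0$, $x=y$, $x\neq y$ and $u=x\wedge y$ respectively. The last is Barrington's commutator trick \cite{barrington}. So a clause of length $\ell$ can be imposed using $O(\ell)$ letters, wires and auxiliary variables, with the auxiliary variables uniquely determined.

For $m\geq2$ put
\[ b=\sum_{j=2}^m\lfloor\log_2j\rfloor=m\log_2m-O(m). \]
Let $c_j$ be the cycle $(1\,2\cdots j)$. The products $c_2^{d_2}\cdots c_m^{d_m}$ with $0\leq d_j<j$ are distinct, since the final position of token $m$ determines $d_m$, and so on downwards. Write each $d_j$ using $\lfloor\log_2j\rfloor$ bits. Write each $c_j^{2^i}$ as a product of fewer than $m$ transpositions, and give all of them the corresponding bit as exponent. The result is a word $R(\mathbf x)$ on $m$ wires, with at most $mb$ letters, that takes distinct values on the $2^b$ vectors $\mathbf x$.

A \emph{register} is a set of $m$ wires on which we first \emph{write} $R(\mathbf x)$ and later \emph{read} by appending the reverse of $R(\mathbf y)$. This imposes $\mathbf x=\mathbf y$. Unused bits are set to zero by omitting their letters.

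\begin{definition}
A \emph{schedule} for a CNF formula is a sequence of \emph{steps}. Each variable is introduced in one step and forgotten in a later step, and is \emph{live} in between. Each clause is tested in one step, while its variables are live. Each variable is given a \emph{slot}, which it shares with no variable that is live at the same time. The slots form $g$ \emph{groups} of size at most $b$, and we require that each clause meets at most three groups. A step \emph{involves} the groups of its variables.
\end{definition}

\begin{lemma}\label{l-word}
From a schedule we can construct, in time polynomial in $m$ and the size of the formula, a free word that has as many solutions as the formula has satisfying assignments. The vertices of its network are partitioned into \emph{stages}, one for each step, such that:
\begin{enumerate}
\item Each stage has $O(b^2)$ vertices. They can be placed along a line so that $O(b)$ of the stage's internal edges pass over any point.
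\item The edges between stages form \emph{bands} of at most $2m$ edges. There is one band for each group and each pair of steps that are consecutive among those involving that group.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a word that is not free. The live variables of each group are held in a register. Each step reads the registers of the groups it involves into its own private variables. It then adds a variable, imposes a clause or discards a variable, and writes the resulting live variables of those groups into fresh registers. The solutions correspond bijectively to the satisfying assignments. Each step uses $O(b)$ variables, $O(b)$ wires and $O(b^2)$ letters, and only register wires are shared between steps.

Next, give every occurrence of a variable its own copy of that variable. After each occurrence but the last, insert a word $\tau^x\tau^{x'}$ on fresh wires, equating its copy with the next copy. Each variable now occurs at most three times. Call the result the \emph{main word}.

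We need two free gadgets, in which every letter has its own new variable:
\[ E=(1\,2)(3\,4)(1\,3)(2\,4)(1\,4)(2\,3),\qquad Q(a,a';A,A')=(a\,A)(a'A')(a\,A')(a'A). \]

\emph{The only solutions of $E$ use all letters or none.} Indeed, the map $S_4\to S_3$ sends the three consecutive pairs of letters to the three distinct transpositions. No non-empty product of distinct transpositions in $S_3$ is trivial, so each pair is used in full or not at all. The three pairs multiply to the three non-trivial elements of the Klein four-group, and the claim follows.

\emph{The only subwords of $Q$ that preserve $\{A,A'\}$ are the empty word and the full word, whose product is $(a\,a')(A\,A')$.} Indeed, if exactly one of the first two letters is used, then $\{A,A'\}$ is moved to $\{a,A'\}$ or $\{a',A\}$, and the last two letters preserve both of these sets. If neither or both are used, then the last two letters must do likewise.

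For each variable $x$ of the main word, take a copy of $E$ on four fresh wires, which we call \emph{early} wires. For each occurrence $(a\,a')^x$, choose a different letter $(i\,j)$ of this copy, and take two fresh wires $A,A'$, called a \emph{connector}. Replace the letter $(i\,j)$ by $Q(i,j;A,A')$, and replace the occurrence by $Q(a,a';A,A')$. Our free word consists of all the modified copies of $E$, followed by the modified main word.

Consider a solution, and suppose that some $Q$ inside a copy of $E$ fails to preserve its connector. The first such $Q$ leaves a token from an early wire on its connector. That token cannot return, since the connector is next used in the main word, which meets no early wire. This is impossible. So each connector still holds its own two tokens when it reaches its $Q$ in the main word. That is its last use, so this $Q$ also preserves it.

Thus every $Q$ uses all its letters or none. The two copies of $Q$ on a connector must agree, since its tokens must return to their own wires. The gadget $E$ then forces all occurrences of $x$ to agree. Conversely, a solution of the main word extends uniquely in this way. So the number of solutions is unchanged.

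Assign each new letter to the step whose variable it serves. A register wire contributes one forward edge and one return edge between two stages, which gives~(2). For~(1), lay out each stage in the order of the main word, and place each copy of $E$ beside the occurrence for which its variable was created. Over any point there are at most two edges for each original wire, and $O(1)$ edges for each original variable of that step.
\end{proof}

\subsection{From words to knots}

Suppose that the network of a free word is drawn in the plane, with edges crossing transversely. Replace each vertex by a small box containing two parallel, equally oriented strands, one for each of its wires. Joining the edges to a box needs $O(1)$ further crossings. Put a crossing in the box of each constant letter, and choose over- and under-strands arbitrarily. The remaining boxes are called \emph{switches}.

\begin{lemma}\label{l-twist}
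Let there be $v$ switches, and let $1\leq\beta\leq v$. The number of solutions can be computed from the \homfly\ polynomials of at most $v(\beta+1)^{\lceil v/\beta\rceil}$ knot diagrams, with polynomial work per diagram. Each is obtained from part of the drawing by inserting a twist of at most $2\beta+1$ crossings into each switch.
\end{lemma}

\begin{proof}
Let $\sigma$ be the positive crossing on two strands. For $\mathbf x\in\{0,1\}^v$, let $\link_{\mathbf x}$ be the diagram with $\sigma^{x_s}$ in switch $s$. Its components correspond to the cycles of the product of the word. The number of solutions is therefore the coefficient of $N^{\text{number of wires}}$ in
\[ J(N)=\sum_{\mathbf x}N^{\text{number of components of }\link_{\mathbf x}}. \]

The switches and the curves between them form a directed graph with all in- and out-degrees equal to two, possibly together with closed curves that meet no switch. Each such curve contributes a factor of $N$, and $J$ is multiplicative over the components of the graph. So we may assume that the graph is connected. An Euler tour then gives a vector $\mathbf y$ for which $\link_{\mathbf y}$ is a knot.

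Divide the switches into $\lceil v/\beta\rceil$ blocks of sizes $\beta_i\leq\beta$. For a vector $\mathbf j$ with $0\leq j_i\leq\beta_i$, put $\sigma^{2j_i+y_s}$ in each switch $s$ of block $i$. The result is a knot diagram $\mathcal K_{\mathbf j}$.

Put $z=q-q^{-1}$ with $q$ an indeterminate, and extend $H$ linearly to combinations of tangles in the switches. By \eqref{e-skein} we have $\sigma^2=z\sigma+1$ inside $H$, and so
\[ \sigma^t=q^t\eta_++(-q)^{-t}\eta_-,\qquad\text{where }\eta_+=\frac{\sigma+q^{-1}}{q+q^{-1}},\quad\eta_-=1-\eta_+. \]
Expand every switch, and collect terms by the number $t_i$ of factors $\eta_-$ in each block:
\[ H(\mathcal K_{\mathbf j})=\sum_{\mathbf t}C_{\mathbf t}\prod_i\bigl(q^{2(\beta_i-2t_i)}\bigr)^{j_i}. \]
The $C_{\mathbf t}$ do not depend on $\mathbf j$. Let $\sum_j\lambda_{ij}X^j$ be the polynomial of degree $\beta_i$ whose value at $X=q^{2(\beta_i-2t)}$ is $1$ for $t=0$ and $0$ for $t=1,\ldots,\beta_i$. Then we can compute
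\[ \sum_{\mathbf j}H(\mathcal K_{\mathbf j})\prod_i\lambda_{ij_i}=C_{\mathbf 0}
 =\frac{q^{|\mathbf y|}}{(q+q^{-1})^v}\sum_{\mathbf x}q^{|\mathbf x|-v}H(\link_{\mathbf x}), \]
using one common denominator of polynomial size for all $\mathbf j$. By \eqref{e-limit}, substituting $\alpha=q^N$ and then $q=1$ in $C_{\mathbf 0}$ gives $2^{-v}J(N)$. Since $\deg J\leq2v$, we recover $J$ by interpolation.
\end{proof}

The next lemma gains the factor of two that makes our bounds meet.

\begin{lemma}\label{l-half}
Suppose a knot diagram has finitely many vertical tangents and meets each vertical line in at most $2h$ points. In time polynomial in its numbers of crossings and vertical tangents, we can construct a diagram of the same knot with a path decomposition of width $h+O(1)$.
\end{lemma}

\begin{proof}
Call the crossings and vertical tangents \emph{events}, and perturb them to have distinct horizontal positions. Between consecutive events there is an even number of strands. Number them from the bottom, and apply a second Reidemeister move to strands $2i-1$ and $2i$ for every $i$. This makes a column of at most $h$ bigons, through which all the strands pass.

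For each column, take a bag containing the right-hand crossing of each bigon. An event affects at most two bigons in each adjacent column. Every other bigon is joined by two parallel arcs to a single bigon in the next column. We move from one bag to the next by advancing these bigons one at a time, and then advancing the affected bigons together with the event. This never needs more than $O(1)$ extra crossings in the bag.
\end{proof}

\subsection{Running the reduction}

\begin{proof}[Proof of Theorem~\ref{t-red}]
For each long clause with literals $l_1,l_2,\ldots$, introduce variables $y_i$, impose $y_1=l_1$ and $y_i=y_{i-1}\vee l_i$, and require the last one to be true. This gives a 3-CNF formula with the same number of satisfying assignments and a path decomposition of width at most $p+2$. The decomposition provides a schedule with $p+3$ slots, assigned greedily.

We may assume that $p$ is large. Take $m=\lceil p/\log_2^3p\rceil$ and $g=\lceil(p+3)/b\rceil$. Then $b/m=(1-o(1))\log_2p$ and $b=O(p/\log^2p)$.

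Apply Lemma~\ref{l-word}. Place the stages in order along a horizontal line, and draw the edges as semicircles above it. At most $g+3$ bands pass over any point, so at most $2gm+O(b)$ edges do. Apply Lemma~\ref{l-twist} with $\beta=v$, drawing the twists horizontally. This gives polynomially many knot diagrams of polynomial size, each meeting every vertical line in at most $2gm+O(b)$ points. Lemma~\ref{l-half} then gives path decompositions of width
\[ gm+O(b)=pm/b+O(b)=(1+o(1))\,p/\log_2p.\qedhere \]
\end{proof}

\begin{corollary}\label{c-lower}
Consider computing the \homfly\ polynomial of an $n$-crossing knot diagram that is given with a path decomposition of width $k$.
\begin{enumerate}
\item Suppose this is possible in time $k!^{1-\varepsilon}\poly(n)$ for some $0<\varepsilon<1$. Then the satisfying assignments of a CNF formula $\varphi$ with a path decomposition of width $p$ can be counted in time $2^{(1-\varepsilon+o(1))p}\poly(|\varphi|)$. In particular, this holds for every CNF formula with $p$ variables.
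\item If it is possible in time $k^{o(k)}\poly(n)$, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The queries in Theorem~\ref{t-red} have $k!\leq k^k\leq2^{(1+o(1))p}$, which proves~(1).

Under the hypothesis of~(2), we can likewise count in time $2^{o(p)}\poly(|\varphi|)$. The existence of a $\kappa$-clique in a graph with $M$ vertices is expressed by a CNF formula with $p=\kappa\lceil\log_2M\rceil$ variables and $O(\kappa^2M^2)$ clauses: write the $\kappa$ vertices in binary, and forbid each invalid string and each equal or non-adjacent pair. Once $M$ exceeds some function of $\kappa$, the factor $2^{o(p)}$ is at most $M$. So the clique problem, which is $\mathrm{W}[1]$-complete, is fixed-parameter tractable.
\end{proof}

We finish with the dependence on $n$ alone. A \emph{binary constraint system} has $K$ variables, each with at most $D$ possible values, and a list of \emph{conflicts}. A conflict forbids one pair of values for two distinct variables, and a solution is an assignment with no conflict.

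\begin{theorem}\label{t-cross}
Suppose that the \homfly\ polynomial of every knot diagram with at most $n$ crossings can be computed in time $2^{T(n)}$. Then, for some constant $c$, the solutions of any binary constraint system with $D\leq K^{1/5}$ can be counted in time $2^{O(K)+T(cK^2)}$.
\end{theorem}

\begin{proof}
We first thin out the conflicts, using the branching argument of Kleitman and Winston \cite{kw}. While some remaining value conflicts with at least $D\log_2K$ remaining values, branch on whether the solution uses it. If it does not, delete it. If it does, delete the values that conflict with it, and the other values of its variable. Each branch makes at most $KD$ decisions, of which at most $K/\log_2K$ are positive. So the solutions are partitioned among at most $(KD+1)^{K/\log_2K}=2^{O(K)}$ systems, each with at most $K^{7/5}\log_2K$ conflicts.

Take one of these systems, and write each variable using $O(\log K)$ bits. Use one clause for each conflict and one for each unavailable bit string. Let $m=\lceil K^{1/100}\rceil$, so that $b=\Theta(m\log K)$. Put all the bits of $\Omega(m)$ variables into each group. Then $g=O(K/m)$, and each clause meets at most two groups.

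Draw $g$ non-vertical lines in general position, one for each group. At the far left of each line, introduce its bits and test the clauses that meet only its group. Test the clauses that meet two groups at the point where their lines cross. Forget the bits at the far right. Read from left to right, this is a schedule with $F=O(K^{7/5}\log K)$ steps.

Draw the network of Lemma~\ref{l-word} with each stage in a small disc at its assigned position, and with the bands following the lines. Where several stages share a crossing point, place them in a row, with the two bands running side by side between them. Each disc contains $O(b^2)$ edges, so it needs $O(b^4)$ crossings. Outside the discs, each pair of lines accounts for at most $4m^2$ crossings. The total is $O(Fb^4+g^2m^2)=O(K^2)$.

There are $v=O(Fb^2)=O(K^{1.43})$ switches. Apply Lemma~\ref{l-twist} with $\beta=\min\{v,\lceil\sqrt K\rceil\}$. The boxes and twists add $O(K^{1.93})$ crossings, and the number of queries is $2^{O(K^{0.93}\log K)}$.
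\end{proof}

Thus Burton's bound $e^{O(\sqrt n\log n)}$ is optimal up to the constant in the exponent, unless these systems can be counted in time $K^{o(K)}$. See \cite{molter} for the status of the related $k\times k$ clique problem after the announcements on ETH.

The theorem also has a consequence for 3-CNF formulae with $M$ clauses. Collect the clauses into sets of $\lfloor\frac1{20}\log_2M\rfloor$, and treat each set as one variable whose values are its satisfying assignments, with conflicts between inconsistent values. This gives a system with $K=\Theta(M/\log M)$ and $D\leq M^{3/20}$. So an algorithm for \homfly\ with running time $e^{O(\sqrt n)}$, as is known for the Jones polynomial, would count the satisfying assignments of such formulae in time $2^{O(M/\log M)}$.

\end{document}
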